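\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\Id}{{\bf 1}}

\begin{document}

\title{An elementary proof of Li's Stein-Tomas type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiaochun Li's Stein-Tomas type estimate for thin rectangles tangent to the curve $(\xi,\xi^d)$ is deduced from Plancherel's theorem and the inequalities of Cauchy-Schwarz and Chebyshev. The proof removes the $N^\varepsilon$ loss and gives the estimate on the whole plane.
\end{abstract}
\maketitle

\section{Introduction}

Fix a real number $d\geq 3$, and for $N\in\mathbb N$ let $\xi_1,\dots,\xi_N$ satisfy $1\leq|\xi_j|\leq 2$ and $\xi_{j+1}-\xi_j=N^{-1}$. Let $\omega_j$ be the rectangle with center $(\xi_j,\xi_j^d)$ that has length $N^{-1}$ in the direction tangent to the curve $\Gamma=\{(\xi,\xi^d):1\leq|\xi|\leq2\}$ at that point, and width $N^{-d}$. Put
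$$
\Omega_N:=\{\omega_1,\dots,\omega_N\}\,.
$$
Given $f\in L^2(\mathbb R^2)$ and $\omega\in\Omega_N$, define $f_\omega$ by $\wh{f_\omega}=\wh f\,\Id_\omega$. We prove the following estimate.

\begin{theorem}\label{thm1}
There is a constant $C_d$, depending only on $d$, such that
\begin{equation}\label{main}
\Big\|\sum_{\omega\in\Omega_N}f_\omega\Big\|_{L^p(\mathbb R^2)}\leq C_d\,N^{-\frac d2}\|f\|_2
\end{equation}
for all $2d+2\leq p\leq\infty$, $N\in\mathbb N$ and $f\in L^2(\mathbb R^2)$.
\end{theorem}

This contains the main theorem of Li \cite[Theorem 1.1]{Li}, in which the norm on the left is taken over a ball of radius $N^d$ and the constant is $C_{p,\varepsilon}N^{\varepsilon}$. As noted there, one wave packet shows that the range of $p$ cannot be enlarged. Li was led to the estimate by a mean value problem connected with Waring's problem, and by a conjectural decoupling inequality whose case $d=2$ is due to Bourgain and Demeter \cite{BD}. Those conjectures, and the weak decoupling inequality stated in \cite{Li}, are not considered here.

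The difficulty is that the rectangles depart from $\Gamma$ by about $N^{-2}$, which is far more than their width. The Stein-Tomas theorem \cite{Tomas} for the $N^{-2}$-neighborhood of $\Gamma$ gives only $N^{-1}$ in place of $N^{-d/2}$. The proof in \cite{Li}, the only earlier one we know of, is based on Guth's polynomial partitioning \cite{Guth}. It uses wave packets, induction, Wongkew's volume bound, a classification of tubes by their angles with a variety, and the Stein-Tomas theorem itself. None of these is needed below, nor is any oscillatory integral estimate or interpolation theorem.

Our argument runs as follows. The union $E$ of the rectangles lies within $O(N^{-d})$ of a graph whose slope differs from that of $\Gamma$ by $O(N^{-1})$. This graph has flat pieces, but it still crosses its own translates transversally once the horizontal shift exceeds a constant times $N^{-1}$. Now let $F=\sum_\omega f_\omega$ with $\|F\|_2=1$, and cut $|F|^2$ at horizontal frequency $r$. The low part is $O(rN^{-d})$ everywhere because $E$ is thin, and the high part is small in $L^2$ by transversality. This bounds the level sets of $|F|^2$ above height about $N^{-d-1}$. Below that height, $\|F\|_2=1$ is enough when $p\geq 2d+2$.

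The analytic devices are borrowed. Squaring in order to use transversality in the plane goes back to Fefferman \cite{Fef} and Zygmund \cite{Zyg}; see C\'ordoba \cite{Cor} for polygons, and Chen \cite{Chen} for restriction estimates from self-convolutions of general measures. Our bound for the high part is an analogue of an identity of Ozawa and Tsutsumi \cite{OT} for the parabola. The splitting is a one-step form of the high-low method, which Guth, Maldague and Wang \cite{GMW} apply to square functions. Letting the cutoff depend on the level is the device by which Chemin and Xu \cite{CX} prove the Sobolev embedding. What is added here is the observation that these devices need curvature only at scales above $N^{-1}$, where Li's rectangles still have it.

\section{Proof of Theorem \ref{thm1}}

\subsection{Reductions}
We write $|\cdot|$ for Lebesgue measure and $\wh f(\zeta)=\int f(x)e^{-2\pi ix\cdot\zeta}dx$. Constants implicit in $\lesssim$ and $\sim$ depend only on $d$.

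If $N=1$, then $\|f_\omega\|_2$ and $\|f_\omega\|_\infty$ are both at most $\|f\|_2$, and (\ref{main}) follows. So let $N\geq2$. The $\xi_j$ all have the same sign, and after an orthogonal change of variables we may assume that they lie in $[1,2]$. Set
$$
E:=\omega_1\cup\dots\cup\omega_N\,,\qquad \delta:=d\,2^dN^{-d}\,.
$$
We use just two properties of the rectangles. Both are verified by calculus in Section \ref{geo}.

\begin{proposition}\label{prop}
{\rm (a)} A vertical line meets at most one of the rectangles, and meets it in a segment of length at most $\delta$.

{\rm (b)} There is $\rho\sim N^{-1}$ such that, for all $\eta=(\eta_1,\eta_2)$ with $|\eta_1|\geq\rho$,
$$
|E\cap(E-\eta)|\lesssim\frac{\delta^2}{|\eta_1|}\,.
$$
\end{proposition}

Let $F=\sum_\omega f_\omega$ and $g=\wh F$. The rectangles are disjoint by (a), so $g=\wh f\,\Id_E$ and $\|F\|_2\leq\|f\|_2$. It therefore suffices to prove $\|F\|_p\lesssim\delta^{1/2}$ under the normalization $\|F\|_2=\|g\|_2=1$. By the Cauchy-Schwarz inequality,
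\begin{equation}\label{sup}
\|F\|_\infty^2\leq\|g\|_1^2\leq|E|=N^{-d}\leq\delta\,.
\end{equation}
Hence all larger $p$ follow from the case $p=2d+2$, which reads
\begin{equation}\label{goal}
\int_{\mathbb R^2}|F|^{2d+2}\lesssim\delta^{d+1}\,.
\end{equation}

\subsection{High-low decomposition}
The Fourier transform of $|F|^2$ is the continuous, compactly supported function
$$
G(\eta)=\int_{E\cap(E-\eta)}g(\zeta+\eta)\overline{g(\zeta)}\,d\zeta\,.
$$
For $r\geq\rho$, write $|F|^2=L_r+H_r$, where $\wh{L_r}=G\,\Id_{\{|\eta_1|\leq r\}}$ and $\wh{H_r}=G\,\Id_{\{|\eta_1|>r\}}$.

To bound $L_r$, let $D=\{(\zeta,\zeta')\in E\times E:|\zeta_1-\zeta_1'|\leq r\}$. This set is symmetric, and by (a) its section at any fixed $\zeta$ has measure at most $2r\delta$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{low}
\|L_r\|_\infty\leq\iint_D|g(\zeta)||g(\zeta')|\,d\zeta'\,d\zeta
\leq\iint_D|g(\zeta)|^2\,d\zeta'\,d\zeta\leq2r\delta\,.
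\end{equation}
To bound $H_r$, we use Plancherel's theorem, the Cauchy-Schwarz inequality in the integral defining $G$, and then (b):
\begin{equation}\label{high}
\|H_r\|_2^2\leq\int_{|\eta_1|>r}|E\cap(E-\eta)|\int|g(\zeta+\eta)|^2|g(\zeta)|^2\,d\zeta\,d\eta
\lesssim\frac{\delta^2}{r}\,.
\end{equation}

\subsection{Estimates of the level sets}
For $r>0$, let $U_r=\{x:|F(x)|^2>3r\delta\}$. By (\ref{sup}), $U_r$ is empty when $r\geq1$. Since $\|F\|_2=1$, we always have $|U_r|\leq(r\delta)^{-1}$. When $r\geq\rho$, (\ref{low}) shows that $|H_r|>r\delta$ on $U_r$, so Chebyshev's inequality and (\ref{high}) yield
$$
|U_r|\leq(r\delta)^{-2}\|H_r\|_2^2\lesssim r^{-3}\,.
$$
Using the first bound for $r<\rho$ and the second for $r\geq\rho$, we get
\begin{align*}
\int_{\mathbb R^2}|F|^{2d+2}&=(d+1)(3\delta)^{d+1}\int_0^1r^d\,|U_r|\,dr\\
&\lesssim\delta^{d+1}\bigg(\frac1\delta\int_0^\rho r^{d-1}\,dr+\int_0^1r^{d-3}\,dr\bigg)\lesssim\delta^{d+1}\,,
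\end{align*}
because $\rho^d\sim\delta$ and $d\geq3$. This is (\ref{goal}), so Theorem \ref{thm1} follows from Proposition \ref{prop}.

\section{Geometric lemmas}\label{geo}

Let $\gamma(s)=s^d$ on $I=[\frac12,\frac52]$, and let $\ell_j(s)=\gamma(\xi_j)+\gamma'(\xi_j)(s-\xi_j)$.

\begin{lemma}\label{lem1}
If $(s,t)\in\omega_j$, then $|s-\xi_j|\leq\frac1{3N}$ and $|t-\ell_j(s)|\leq\frac\delta2$.
\end{lemma}

\begin{proof}
Define $\theta\in(0,\frac\pi2)$ by $\tan\theta=\gamma'(\xi_j)$. Since $3\leq\tan\theta\leq d\,2^{d-1}$, we have $3\leq1/\cos\theta\leq d\,2^d$. Write
$$
(s,t)=(\xi_j,\xi_j^d)+a(\cos\theta,\sin\theta)+b(-\sin\theta,\cos\theta)
$$
with $|a|\leq\frac1{2N}$ and $|b|\leq\frac12N^{-d}\leq\frac1{8N}$. Then $|s-\xi_j|\leq\frac1{6N}+\frac1{8N}\leq\frac1{3N}$, and $|t-\ell_j(s)|=|b|/\cos\theta\leq\frac\delta2$.
\end{proof}

\begin{lemma}\label{lem2}
There is a smooth function $\phi:I\to\mathbb R$ such that $|\phi'-\gamma'|\lesssim N^{-1}$ on $I$ and
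$$
E\subset\big\{(s,t):s\in I,\ |t-\phi(s)|\leq\tfrac\delta2\big\}\,.
$$
\end{lemma}

\begin{proof}
Fix a smooth real function $\chi$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac13,\frac13]$. Set
$$
\phi(s)=\gamma(s)+\sum_{j=1}^N\chi\big(N(s-\xi_j)\big)\big(\ell_j(s)-\gamma(s)\big)\,.
$$
The summands have disjoint supports. Thus $\phi(s)=\ell_j(s)$ for $|s-\xi_j|\leq\frac1{3N}$, and Lemma \ref{lem1} gives the inclusion. On the support of the $j$-th summand, Taylor's theorem gives $|\ell_j-\gamma|\lesssim N^{-2}$ and $|\ell_j'-\gamma'|\lesssim N^{-1}$. The bound on $\phi'-\gamma'$ now follows from the product rule.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Part (a) is immediate from Lemma \ref{lem1}, since the $\xi_j$ are $N^{-1}$-separated.

For (b), the measure $|E\cap(E-\eta)|$ is even in $\eta$, so we may take $\eta_1>0$. On the interval $I\cap(I-\eta_1)$, consider $\psi(s)=\phi(s+\eta_1)-\phi(s)$. With $c=\min_I\gamma''>0$, Lemma \ref{lem2} gives
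$$
\psi'(s)\geq c\,\eta_1-O(N^{-1})\geq\tfrac c2\,\eta_1\qquad\text{for }\eta_1\geq\rho\,,
$$
where $\rho=KN^{-1}$ and $K$ is large enough in terms of $d$. If $(s,t)$ and $(s,t)+\eta$ both lie in $E$, the same lemma gives $|\psi(s)-\eta_2|\leq\delta$. This confines $s$ to an interval of length at most $4\delta/(c\eta_1)$. For each such $s$, part (a) confines $t$ to an interval of length at most $\delta$. Hence $|E\cap(E-\eta)|\leq4\delta^2/(c\eta_1)$.
\end{proof}

\end{document}
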